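\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title{Isocategoricality of projective Clifford groups via Weyl lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15; Secondary 18M20, 20C25}
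\keywords{Clifford group, affine symplectic group, isocategorical groups,
Weyl operators}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Galindo's theorem that, for every
finite abelian group \(A\), the projective Clifford group \(C(A)\) and the
affine symplectic group \(\ASp(A)\) have isomorphic tensor categories of
representations. Both categories lie inside the category of \(C(A)\)-modules
graded by \(A\oplus\widehat A\). Tensoring the component of degree \(v\) with
the line spanned by the Weyl operator \(W_v\) carries one onto the other, and
the tensor constraint is multiplication of operators. The proof uses only
linear algebra, and it yields the explicit functor, its inverse, and the
transported symmetry.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finite abelian group \(A\) with dual \(\widehat A=\Hom(A,U(1))\), and put
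\(V=A\oplus\widehat A\). Each \(v=(a,\phi)\in V\) defines a unitary \emph{Weyl
operator} on \(\HH=\C[A]\) by
\[
W_v\ket{b}=\phi(b)\ket{a+b}\qquad(b\in A).
\]
These operators satisfy
\begin{equation}\label{eq:weyl}
W_vW_w=\beta(v,w)\,W_{v+w}=\omega(v,w)\,W_wW_v,
\end{equation}
where \(\beta\bigl((a,\phi),(b,\psi)\bigr)=\phi(b)\) and
\(\omega(v,w)=\beta(v,w)/\beta(w,v)\). The \emph{projective Clifford group}
\(C(A)\) is the normalizer of \(\{zW_v:z\in U(1),\ v\in V\}\) in the unitary
group of \(\HH\), taken modulo scalars. Writing \(\Sp(V)\) for the group of
automorphisms of \(V\) that preserve \(\omega\), one has an exact sequence
\begin{equation}\label{eq:extension}
1\longrightarrow\widehat V\longrightarrow C(A)\longrightarrow\Sp(V)
\longrightarrow1,
\end{equation}
which is nonsplit whenever \(4\) divides \(|A|\) \cite{Gal26a}. The
corresponding split extension is the \emph{affine symplectic group}
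\(\ASp(A)=\Sp(V)\ltimes\widehat V\).

Galindo \cite[Theorems~3.1 and~3.3]{Gal26b} constructed, for every \(A\), an
isomorphism of tensor categories
\[
\cF:\Rep(\ASp(A))\xrightarrow{\ \sim\ }\Rep(C(A)),
\]
and computed its effect on the symmetry. In particular, the two groups are
\emph{isocategorical}. Theorem~\ref{thm:main} below is this result, with the
same functor and the same tensor constraint. Our contribution is a simpler
proof. It rests on the formula
\begin{equation}\label{eq:idea}
\cF(U)=\bigoplus_{v\in V}U_v\otimes\C W_v\ \subseteq\ U\otimes\End(\HH),
\end{equation}
in which the \(U_v\) are the weight spaces of \(\widehat V\), and \(C(A)\) acts
on \(U\) through \(\Sp(V)\) and on \(\End(\HH)\) by conjugation. The right-hand
side is visibly a representation. The construction is reversible because each
\(\C W_v\) is a line, and it respects tensor products because these lines can
be multiplied.

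\smallskip
\noindent\emph{Earlier proofs.}
For \(A=(\Z/2\Z)^n\), the equality of the two character tables is due to
Fischer \cite{Fis88}, and the tensor equivalence to Davydov \cite{Dav01} and
Etingof--Gelaki \cite{EG01}. The general construction in
\cite[Theorem~1.3]{EG01} twists a group algebra, chooses cochains that
trivialize certain symmetric \(2\)-cocycles, and finds the new group among the
grouplike elements. Meir and Szymik \cite[Section~3]{MS21} wrote the resulting
functor in terms of these cochains. The approach of \cite{Dav01,Gal17} obtains
the new group as the automorphism group of a Galois algebra. With either
method, that group must still be identified with \(C(A)\).

The proof in \cite{Gal26b} is more direct. It imports from \cite{Gal26a} a
model of \(C(A)\) by pairs \((T,\lambda)\) satisfying a coboundary equation,
obtained from the Stone--von Neumann--Mackey theorem. It also imports the
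surjectivity in \eqref{eq:extension}, obtained from the description of
\(H^2(V,U(1))\) by alternating bicharacters. It then verifies, by calculations
with \(\lambda\) and \(\beta\), the group law for \(\cF\), the independence of
lifts and the group law for \(\cF^{-1}\), and the equivariance and coherence of
the constraint. Formula \eqref{eq:idea} removes these five calculations and the
pair model. We obtain surjectivity from a common eigenvector, so neither
cohomology nor the Stone--von Neumann--Mackey theorem is needed.

\smallskip
\noindent\emph{Sources of the argument.}
Using the product of an algebra as a tensor constraint is the idea behind the
cotensor functors of Ulbrich \cite{Ulb89} and Schauenburg \cite{Sch96}, and
\eqref{eq:idea} is an elementary relative of those functors. The Weyl lines
also appear in \cite{Gal26b}, after the main theorem has been proved: they
extend characters to inertia groups in Theorem~4.2 there, and their sum is
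identified with \(\cF(\C[V])\) in Theorem~5.1. We take them as the starting
point instead. The eigenvector argument adapts the familiar construction of a
Clifford unitary from its Choi state; see \cite[Lemma~17]{BEL25} for qubits.
None of these results is assumed below.

\smallskip
Section~\ref{sec:prelim} establishes \eqref{eq:extension}, and
Section~\ref{sec:tensor} proves the theorem. Section~\ref{sec:consequences},
which is not part of that proof, recovers the common character table and the
commutant basis of \cite{Gal26b}.

\section{Preliminaries}\label{sec:prelim}

Representations are complex and finite-dimensional throughout.

\subsection{The Weyl lines}

For \(v\neq0\) one has \(\Tr W_v=0\). By \eqref{eq:weyl}, the \(|A|^2\) Weyl
operators are therefore orthogonal for the Hilbert--Schmidt inner product, and
so form a basis of \(\End(\HH)\). The \emph{Weyl lines} \(L_v:=\C W_v\) thus
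satisfy
\[
\End(\HH)=\bigoplus_{v\in V}L_v,\qquad L_vL_w=L_{v+w}.
\]
Conjugation is a faithful action of \(C(A)\) on the algebra \(\End(\HH)\), and
it permutes these lines. Write
\[
g\cdot W_v=\lambda_g(v)\,W_{T_gv}\qquad(g\in C(A),\ v\in V).
\]
Applying \(g\) to \eqref{eq:weyl} shows that the permutation \(T_g\) is
additive and preserves \(\omega\). Hence \(g\mapsto T_g\) is a homomorphism
\(C(A)\to\Sp(V)\), and we say that \(g\) \emph{lies over} \(T_g\). In
\cite{Gal26b}, the element \(g\) is denoted by \((T_g,\lambda_g)\).

\subsection{The Clifford extension}

The next lemma is classical; we prove it to keep the argument self-contained.

\begin{lemma}\label{lem:extension}
The homomorphism \(g\mapsto T_g\) maps \(C(A)\) onto \(\Sp(V)\). Its kernel is
a copy of \(\widehat V\), in which \(\chi\) acts on \(L_v\) by the scalar
\(\chi(v)\).
\end{lemma}

\begin{proof}
If \(T_g=\id\), then \(\lambda_g\) is a character by \eqref{eq:weyl}, and it
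determines \(g\). The class of \(W_u\) gives the character
\(\omega(u,\cdot)\), and every character has this form because \(\omega\) is
nondegenerate.

Let \(T\in\Sp(V)\). The unitary operators \(M\mapsto W_{Tv}MW_v^{-1}\) on
\(\End(\HH)\) commute with one another, since \(\omega(Tv,Tw)=\omega(v,w)\).
They therefore have a common eigenvector \(M\neq0\):
\[
W_{Tv}M=c_v\,MW_v,\qquad |c_v|=1\qquad(v\in V).
\]
Multiplying each side on the left by its adjoint gives
\(M^\dagger M=W_v^{-1}M^\dagger MW_v\). Thus \(M^\dagger M\) commutes with a
basis of \(\End(\HH)\) and is a positive scalar. After rescaling, \(M\) is
unitary and \(MW_vM^{-1}=c_v^{-1}W_{Tv}\). Its class belongs to \(C(A)\) and
lies over \(T\).
\end{proof}

\section{The tensor isomorphism}\label{sec:tensor}

We place both representation categories inside a single tensor category, and
then move one onto the other by an automorphism of that category.

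\subsection{Graded modules}

A \emph{graded module} is a representation \(U\) of \(C(A)\) together with a
decomposition \(U=\bigoplus_{v\in V}U_v\) such that \(gU_v=U_{T_gv}\) for all
\(g\) and \(v\). Graded modules and degree-preserving intertwiners form a
tensor category \(\cG\); on a tensor product, the action is diagonal and
degrees add.

The product in \(\ASp(A)\) is \((T,\chi)(S,\chi')=(TS,(\chi\circ S)\chi')\),
and \((T,\chi)\) lies over \(T\). In a representation of either \(\ASp(A)\) or
\(C(A)\), the \emph{weight space} of \(v\in V\) is the subspace on which every
\(\chi\in\widehat V\) acts by \(\chi(v)\).

\begin{lemma}\label{lem:subcategories}
Grading by weights identifies
\begin{enumerate}
\item[(a)] \(\Rep(C(A))\) with the full tensor subcategory of \(\cG\) where
each \(\chi\in\widehat V\) acts in degree \(v\) by \(\chi(v)\);
\item[(b)] \(\Rep(\ASp(A))\) with the full tensor subcategory of \(\cG\) where
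\(\widehat V\subseteq C(A)\) acts trivially. Here \(g\in C(A)\) acts as
\((T_g,1)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Through its weight spaces, an action of \(\widehat V\) is the same thing as a
\(V\)-grading, compatibly with morphisms and tensor products. In both groups an
element \(g\) over \(T\) satisfies \(g^{-1}\chi g=\chi\circ T\); in \(C(A)\),
this is seen by acting on \(L_v\). In a representation, the relation says
exactly that \(g\) carries weight \(v\) to weight \(Tv\). This gives (a). It
also shows that a representation of the semidirect product \(\ASp(A)\) is a
graded space with an action of \(\Sp(V)\) such that \(TU_v=U_{Tv}\). Since
\(\Sp(V)=C(A)/\widehat V\) by Lemma~\ref{lem:extension}, this gives (b).
\end{proof}

\subsection{Tensoring with the Weyl lines}

For \(U\in\Rep(\ASp(A))\), let \(\rho(T)\) denote the action of \((T,1)\).

\begin{theorem}[{\cite[Theorems~3.1 and~3.3]{Gal26b}}]\label{thm:main}
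For every finite abelian group \(A\), there is an isomorphism of
\(\C\)-linear tensor categories
\[
(\cF,J):\Rep(\ASp(A))\xrightarrow{\ \sim\ }\Rep(C(A))
\]
that leaves vector spaces, weight spaces, and morphisms unchanged. For
\(\xi\in U_v\) and \(\eta\in U'_w\), the action on \(\cF(U)\) and the
constraint \(J_{U,U'}:\cF(U)\otimes\cF(U')\to\cF(U\otimes U')\) are
\begin{equation}\label{eq:formulas}
g\cdot\xi=\lambda_g(v)\,\rho(T_g)\xi,
\qquad
J_{U,U'}(\xi\otimes\eta)=\beta(v,w)\,\xi\otimes\eta.
\end{equation}
The inverse is given by \(\rho(T_g)\xi=\lambda_g(v)^{-1}g\cdot\xi\), with
constraint \(\beta(v,w)^{-1}\). Under \(\cF\), the usual symmetry of
\(\Rep(C(A))\) corresponds to the symmetry
\(\xi\otimes\eta\mapsto\omega(w,v)\,\eta\otimes\xi\) of \(\Rep(\ASp(A))\).
\end{theorem}

\begin{proof}
For any graded module \(U\), put
\[
\Phi(U):=\bigoplus_{v\in V}U_v\otimes L_v\ \subseteq\ U\otimes\End(\HH).
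\]
This is a subrepresentation, and it is a graded module when
\(U_v\otimes L_v\) is given degree \(v\). Identify \(\xi\otimes W_v\) with
\(\xi\). Then the functor \(\Phi:\cG\to\cG\) keeps graded spaces and morphisms,
and it multiplies the action of \(g\) on \(U_v\) by \(\lambda_g(v)\). The same
construction with the dual basis of \(\End(\HH)^*\) divides that action by
\(\lambda_g(v)\), and so is a two-sided inverse of \(\Phi\).

Multiplication of operators defines a natural, degree-preserving map
\[
J_{U,U'}:\Phi(U)\otimes\Phi(U')\longrightarrow\Phi(U\otimes U'),
\qquad
(\xi\otimes x)\otimes(\eta\otimes y)\longmapsto(\xi\otimes\eta)\otimes xy.
\]
It is bijective because \(L_vL_w=L_{v+w}\), and equivariant because conjugation
preserves products. It satisfies the associativity and unit axioms because
\(\End(\HH)\) is an associative algebra with unit \(W_0\). Hence \((\Phi,J)\)
is a tensor automorphism of \(\cG\), and its inverse has constraint \(J^{-1}\).

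An element \(\chi\in\widehat V\) acts on \(L_v\) by \(\chi(v)\). It therefore
acts trivially on \(U_v\) if and only if it acts on \(U_v\otimes L_v\) by
\(\chi(v)\). By Lemma~\ref{lem:subcategories}, \(\Phi\) restricts to an
isomorphism \(\cF\) from \(\Rep(\ASp(A))\) onto \(\Rep(C(A))\).

The formulas for the two actions were found above, and the formula for \(J\) is
\(W_vW_w=\beta(v,w)W_{v+w}\). Finally, the flip \(\tau\) is transported to
\(J_{U',U}\circ\tau\circ J_{U,U'}^{-1}\), which sends \(\xi\otimes\eta\) to
\(\beta(w,v)\beta(v,w)^{-1}\,\eta\otimes\xi=\omega(w,v)\,\eta\otimes\xi\).
\end{proof}

\section{Character theory and tensor-power commutants}
\label{sec:consequences}

The two general applications in \cite{Gal26b} now follow quickly. Both involve
the \(\ASp(A)\)-module \(\C[V]\), on which
\((T,\chi)\cdot\delta_v=\chi(v)\delta_{Tv}\). By \eqref{eq:formulas}, the map
\(\delta_v\mapsto W_v\) identifies \(\cF(\C[V])\) with \(\End(\HH)\).

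\subsection{Rows and columns of the character tables}

By the little-group theorem \cite[\S8.2, Proposition~25]{Ser77}, the
irreducible representations of \(\ASp(A)\) are indexed by pairs
\((u,\sigma)\). Here \(u\) runs over representatives of the \(\Sp(V)\)-orbits
in \(V\), and \(\sigma\) over the irreducible representations of the stabilizer
of \(u\). The corresponding module \(U\) has its weights in the orbit of \(u\),
and the stabilizer acts on \(U_u\) by \(\sigma\). Through \(\cF\), the same
pairs index the irreducible representations of \(C(A)\). For each \(v\) in the
orbit of \(u\), choose \(S_v\in\Sp(V)\) with \(S_vu=v\).

Let \(g\) be an element of either group lying over \(T\), and put
\(F_T=\ker(T-\id)\). For \(v\in F_T\), let \(\ell(v)\) be the scalar by which
\(g\) acts on \(L_v\) or on \(\C\delta_v\), according to the group. Then
\(\ell\in\widehat{F_T}\); for \(C(A)\) this holds because \(L_vL_w=L_{v+w}\).
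Call \((T,\ell)\) the \emph{label} of \(g\). The group \(\Sp(V)\) acts on the
set of all pairs \((T,\ell)\) with \(\ell\in\widehat{F_T}\) by
\(S\cdot(T,\ell)=(STS^{-1},\ell\circ S^{-1})\).

\begin{corollary}[{\cite[Theorems~4.3 and~4.5]{Gal26b}}]
In both \(C(A)\) and \(\ASp(A)\), labels induce a bijection from conjugacy
classes to \(\Sp(V)\)-orbits of pairs \((T,\ell)\). In both character tables,
the entry indexed by \((u,\sigma)\) and \((T,\ell)\) is
\[
\sum_{v\in F_T\cap\Sp(V)u}\ell(v)\,\Tr\sigma(S_v^{-1}TS_v).
\]
\end{corollary}

\begin{proof}
Only weights fixed by \(T\) contribute to a trace. By \eqref{eq:formulas}, an
element with label \((T,\ell)\) therefore has trace
\[
\sum_{v\in F_T}\ell(v)\,\Tr\bigl(\rho(T)|_{U_v}\bigr),
\]
whether it belongs to \(\ASp(A)\) and acts on \(U\), or to \(C(A)\) and acts on
\(\cF(U)\). Conjugating by \(\rho(S_v)\) gives the stated entries. Since
characters separate conjugacy classes, it also follows that two elements of one
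group with the same label are conjugate.

An element over \(S\) carries the line indexed by \(v\) to the line indexed by
\(Sv\), so conjugation by it replaces a label \((T,\ell)\) with
\(S\cdot(T,\ell)\). It remains to see that every pair is a label. Choose any
\(g\) over \(T\). Replacing \(g\) by \(g\chi\) multiplies \(\ell\) by
\(\chi|_{F_T}\), and every character of \(F_T\) extends to \(V\).
\end{proof}

\subsection{The orbit basis of the commutant}

For \(t\geq1\), the operators on \(\HH^{\otimes t}\) that commute with the
\(t\)-th tensor power of every Clifford unitary form the space
\(\mathfrak D_t(A)=(\End(\HH)^{\otimes t})^{C(A)}\). For
\(\mathbf v=(v_1,\ldots,v_t)\in V^t\), put
\(\kappa(\mathbf v)=\prod_{i<j}\beta(v_i,v_j)\), so that
\(W_{v_1}\cdots W_{v_t}=\kappa(\mathbf v)W_{v_1+\cdots+v_t}\).

\begin{corollary}[{\cite[Theorem~5.2]{Gal26b}}]
As \(\mathcal O\) runs over the \(\Sp(V)\)-orbits of tuples
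\(\mathbf v\in V^t\) with \(v_1+\cdots+v_t=0\), the operators
\[
\sum_{\mathbf v\in\mathcal O}\kappa(\mathbf v)^{-1}\,
W_{v_1}\otimes\cdots\otimes W_{v_t}
\]
form an orthogonal basis of \(\mathfrak D_t(A)\).
\end{corollary}

\begin{proof}
Iterating \(J\) gives an isomorphism
\(\End(\HH)^{\otimes t}\to\cF(\C[V]^{\otimes t})\) that sends
\(W_{v_1}\otimes\cdots\otimes W_{v_t}\) to
\(\kappa(\mathbf v)\,\delta_{v_1}\otimes\cdots\otimes\delta_{v_t}\). Invariant
vectors are morphisms from the unit object, so \(\cF\) does not change them. In
\(\C[V]^{\otimes t}\) they are the \(\Sp(V)\)-fixed vectors of weight zero, and
the sums over the orbits \(\mathcal O\) are a basis of these. Their preimages
are the displayed operators, which are orthogonal because distinct orbits
involve disjoint sets of Weyl tensors.
\end{proof}

\begin{thebibliography}{BEL{+}25}

\bibitem[BEL{+}25]{BEL25}
L.~Bittel, J.~Eisert, L.~Leone, A.~A. Mele, and S.~F.~E. Oliviero,
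\emph{A complete theory of the Clifford commutant}, arXiv:2504.12263 (2025).

\bibitem[Dav01]{Dav01}
A.~A. Davydov, \emph{Galois algebras and monoidal functors between categories
of representations of finite groups}, J. Algebra \textbf{244} (2001), 273--301.

\bibitem[EG01]{EG01}
P.~Etingof and S.~Gelaki, \emph{Isocategorical groups}, Internat. Math. Res.
Notices (2001), no.~2, 59--76.

\bibitem[Fis88]{Fis88}
B.~Fischer, \emph{Examples of groups with identical character tables}, Rend.
Circ. Mat. Palermo (2) Suppl. \textbf{19} (1988), 71--77.

\bibitem[Gal17]{Gal17}
C.~Galindo, \emph{Isocategorical groups and their Weil representations}, Trans.
Amer. Math. Soc. \textbf{369} (2017), 7935--7960.

\bibitem[Gal26a]{Gal26a}
C.~Galindo, \emph{Splitting of Clifford groups associated to finite abelian
groups}, arXiv:2603.24743 (2026).

\bibitem[Gal26b]{Gal26b}
C.~Galindo, \emph{Representation theory of projective Clifford groups via
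isocategoricality}, arXiv:2606.21751 (2026).

\bibitem[MS21]{MS21}
E.~Meir and M.~Szymik, \emph{Adams operations and symmetries of representation
categories}, Indiana Univ. Math. J. \textbf{70} (2021); arXiv:1704.03389.

\bibitem[Sch96]{Sch96}
P.~Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24}
(1996), 3797--3825.

\bibitem[Ser77]{Ser77}
J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in
Mathematics, vol.~42, Springer, 1977.

\bibitem[Ulb89]{Ulb89}
K.-H. Ulbrich, \emph{Fibre functors of finite dimensional comodules},
Manuscripta Math. \textbf{65} (1989), 39--46.

\end{thebibliography}

\end{document}
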